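\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\eps}{\varepsilon}
\newcommand{\vev}[1]{\langle{#1}\rangle}
\newcommand{\pv}{\vec p}
\newcommand{\kv}{\vec k}
\newcommand{\retr}{\mathrm{Re\,tr}}

\begin{document}

\begin{titlepage}
\vskip 1.5cm
\begin{center}
{\Large A Perturbative Gluon Condensate to All Orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm

\begin{abstract}\noindent
Hoyer related a change in the $i\eps$ prescription of soft scalar
propagators to bosons added at $t=\pm\infty$, and proposed the same change
for gluons. Its gauge invariance has been checked at one loop. I show that
the local gauge identities of renormalized QCD survive to all orders, but
that the series has no infinite-time limit: the soft gluon propagator is
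pinched at order $g^2$. I then find all boundary conditions, gaussian or
not, for which mass insertions cause no pinch. Each energy shell must be
empty or have occupation number $-1$, and the second case is realized by an
explicit, absolutely convergent sum over ordinary Fock states. For $SU(N)$
gluodynamics on a finite twisted spatial lattice with a generic time step,
these expansions are finite at every order, obey the BRS identities, and
give the same gauge invariant Green functions in Coulomb gauge and in all
covariant gauges. Exactly one linear combination of them reproduces Hoyer's
rules for lines in different shells. It defines the perturbative gluon
condensate of the regularized theory to all orders.
\end{abstract}
\end{titlepage}

\subsection*{1. Introduction}

The QCD ground state is believed to contain a condensate of soft gluons
\cite{svz}, whereas Feynman diagrams are calculated between empty states.
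It is natural to ask how much freedom there is in this choice. An
alternative should meet two requirements. Each order of the expansion should
have a limit when the initial and final times are sent to infinity, and
the limit should not depend on the gauge.

Hoyer \cite{hoy} constructed a `perturbative gluon condensate' by analogy
with a Fermi sea. He showed for scalar fields that reversing $i\eps$ at one
pole of the propagator, for $|\pv|<\Lambda$, amounts to a sum of standard
amplitudes with $m=0,1,2,\ldots$ bosons entering and leaving in each soft
mode. The weights are $2(-1)^m$, so the sum is defined by analytic
continuation. For gluons a Ward identity was later verified at order $g^2$
\cite{soft}, and Hoyer and Rathsman \cite{hr} found the same one-loop static
potential in Coulomb and Feynman gauge. Both papers ask for a general proof
of gauge invariance, and I know of none. Ward identities have been studied
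for condensates of zero-momentum gluons \cite{cabo}, and for media described
on a closed time path \cite{lr,kmt}. Those expansions have other
propagators or a doubled set of fields.

In this paper I shall address both requirements at all orders. Section~2
shows that the original prescription respects the local gauge identities but
fails the first requirement. In section~3 I classify the boundary conditions
that avoid this failure. Apart from the empty state, a shell of degenerate
modes admits only a `sea' with $-1$ bosons per mode. Such a sea was
introduced by Nielsen and Ninomiya \cite{nn} through non-normalizable
oscillator wave functions. Here it is singled out by finiteness and built
from ordinary Fock states.

Section~4 contains the main result, the finiteness and gauge independence of
the gluon sea to all orders in a gauge invariant regularization. The proof
uses an idea known from coupled oscillators, where continuation in a
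parameter can reverse the signs of individual frequencies \cite{bender}.
The time step of the lattice turns out to do this for each gluon shell
separately, without disturbing gauge invariance. In section~5 I use these
expansions to define the products of propagators which are ill defined in
the original prescription.

\subsection*{2. A pinched condensate}

The generating functional of a real field sees only the part of a propagator
which is even in $p$. The prescription of Ref.~\cite{hoy} is therefore the
case $n=-\frac12\theta(\Lambda-|\pv|)$ of
\beq
D_n=(1+n)D_+-nD_-=D_+-2\pi i\,n\,\delta(p^2),\qquad
D_\pm=\frac{1}{p^2\pm i\eps}\,. \label{dn}
\eeq
Soft lines then carry the principal value. In Feynman gauge $D_n$ is used
for the four gluon polarizations and for the ghost \cite{soft,hr}. In this
section $n(|\pv|)$ may be any bounded function of compact support.

The local form of gauge invariance follows quickly from a theorem of
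ordinary perturbation theory (Ref.~\cite{hurth}, Eq.~(2.12)). Switch the
coupling with a test function $h(x)$, and let $T_k(x_1,\ldots,x_k)$ be the
coefficient of $h(x_1)\cdots h(x_k)/k!$ in the $S$-operator. For $SU(N)$
gauge theory with quarks in Feynman gauge, the renormalized $T_k$ can be
chosen so that for every $k$
\beq
[Q,T_k]=i\sum_{l=1}^k\frac{\partial}{\partial x_l^\mu}\,T^\mu_{k/l}\,.
\label{loc}
\eeq
Here $T_k$ and $T^\mu_{k/l}$ are finite sums of normal ordered products of
free fields with distributions as coefficients. The free BRS charge $Q$
commutes with the quark fields and satisfies
\beq
[Q,A_\mu]=i\partial_\mu c,\qquad \{Q,\bar c\}=-i\,\partial\cdot A,\qquad
\{Q,c\}=0\,.
\eeq

\eq{dn} adds $-g_{\mu\nu}K(x-y)$ to the contraction of $A_\mu(x)A_\nu(y)$
and $K(x-y)$ to that of $c(x)\bar c(y)$, both diagonal in color, where
\beq
K(x)=\int\frac{d^3k}{(2\pi)^3}\,\frac{n(|\kv|)}{|\kv|}
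\cos\big(|\kv|x^0-\kv\cdot\vec x\big)\,.
\eeq
Let ${\cal D}$ act on a normal ordered product by making one such additional
contraction in all possible ways. It respects the free field equations,
since $\Box K=0$. The modified Feynman rules replace $T_k$ by
$e^{\cal D}T_k$. This is a finite sum, and it needs no new counterterms
because $K$ is smooth.

Since $Q$ acts linearly on the fields, the commutator of ${\cal D}$ with the
action of $Q$ is again a sum over single contractions. By ghost number the
only pair that can contribute is $A_\mu(x)\bar c(y)$, and it gives
\beq
{\cal D}:\!\big[\,i\partial_\mu c(x)\,\bar c(y)
-iA_\mu(x)\,\partial\cdot A(y)\big]\!:\;
=i(\partial^x_\mu+\partial^y_\mu)K(x-y)=0\,.
\eeq
Thus {\em \eq{loc} holds at every order with $T_k$ and $T^\mu_{k/l}$
replaced by $e^{\cal D}T_k$ and $e^{\cal D}T^\mu_{k/l}$}. As in the standard
theory, the gauge variation of the $S$-operator is proportional to
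$\partial_\mu h$.

The difficulty lies in the limit $h\to1$. A self-energy insertion is
multiplied by $D_n^2$, which contains
\beq
-2n(1+n)D_+D_-\simeq-\frac{2\pi}{\eps}\,n(1+n)\,\delta(p^2)\,. \label{pinch}
\eeq
Such pinches are familiar from thermal field theory \cite{lvw,as}. In
equilibrium they are cancelled by the second set of fields, which is absent
here. They are not removed by a zero of the self-energy either. On the
light cone the real part of the transverse one-loop self-energy is the
asymptotic mass squared (see Ref.~\cite{amy}, and Eq.~(32) of
Ref.~\cite{soft} at $q^2=0$),
\beq
m_\infty^2=2g^2N\int\frac{d^3k}{(2\pi)^3}\frac{n(|\kv|)}{|\kv|}\,,
\eeq
which equals $-g^2N\Lambda^2/4\pi^2$ for the prescription of
Ref.~\cite{hoy}. The soft gluon propagator therefore diverges like
$\delta(p^2)/\eps$ at order $g^2$. The one-loop checks \cite{soft,hr} were
made at off-shell momenta and are not sensitive to this term.

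\subsection*{3. A boson sea}

\eq{pinch} suggests that $n$ should be $0$ or $-1$. It assumes Wick's
theorem, however, and one might hope to evade it with other weights for the
multiboson states. I shall show that this is not possible.

Consider finitely many real modes
\beq
\phi_j(t)=\frac{a_je^{-iE_jt}+a_j^\dagger e^{iE_jt}}{\sqrt{2E_j}}\,,\qquad
[a_i,a_j^\dagger]=\delta_{ij},\qquad E_j>0\,. \label{modes}
\eeq
A {\em shell} is the set of all modes with a given energy. I assume that
each shell has at least two modes, as is true of gluons with their two
polarizations. Everything in this section also holds for integer $t$, if
$0<E_j<\pi$, time integrals are read as sums, and $2E$ is replaced by
$2\sin E$ in the normalizations.

By a {\em boundary condition} I mean any linear functional $\omega$ on the
polynomials in the $a_j,a_j^\dagger$, with $\omega(1)=1$. This covers every
superposition of matrix elements between in- and out-states for which the
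Green functions exist, including sums that need a summation method. For a
time ordered product $X$ of fields and an interaction $V$,
\beq
\vev{X}=\lim_{\eps_\pm\to0}
\frac{\omega\big(T[X\,e^{-i\int dt\,h(t)V(t)}]\big)}
{\omega\big(T\,e^{-i\int dt\,h(t)V(t)}\big)}\,,\qquad
h(t)=e^{-\eps_\pm|t|}\quad(\pm t\geq0)\,. \label{green}
\eeq
The ratio is expanded in $V$ before the limit is taken. The two rates
$\eps_\pm$ tend to zero independently, just as the initial and final times
go to infinity independently in Ref.~\cite{hoy}.

Let us require only that the first order of \eq{green} be finite for every
$X$ and every mass insertion $V=\phi_i\phi_j$ with $i,j$ in the same shell.
Apart from a constant, the time independent part of $V$ is $B/2E$, with
$B=a_i^\dagger a_j+a_j^\dagger a_i$. The first order term is thus
\beq
-\frac{i}{2E}\left[\frac{\omega(BX)-\omega(B)\omega(X)}{\eps_+}
+\frac{\omega(XB)-\omega(X)\omega(B)}{\eps_-}\right]+{\cal O}(1)\,.
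\eeq
Time ordered products of fields span all polynomials, by induction on the
degree. Hence the requirement is that for every polynomial $X$
\beq
\omega(BX)=\omega(XB)=\omega(B)\,\omega(X)\,. \label{fact}
\eeq

The operators $B$ with the property (\ref{fact}) are closed under sums and
products, and $\omega$ is multiplicative on them. They include
$\hat n_j=a_j^\dagger a_j$. If $i\neq j$ are in one shell they also include
$[\hat n_i,a_i^\dagger a_j+a_j^\dagger a_i]=a_i^\dagger a_j-a_j^\dagger a_i$,
and hence $a_i^\dagger a_j$ itself. This operator equals its commutator with
$\hat n_i$, so $\omega(a_i^\dagger a_j)=0$. Now apply $\omega$ to the
identity
\beq
(a_i^\dagger a_j)(a_j^\dagger a_i)=\hat n_i(\hat n_j+1)\,.
\eeq
With $n_j=\omega(\hat n_j)$ we get $n_i(n_j+1)=0$, and likewise
$n_j(n_i+1)=0$. Therefore $n_i=n_j$, and the common value is $0$ or $-1$.

This fixes $\omega$ completely. Since $\omega([\hat n_j,X])=0$, only
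monomials with equal powers of $a_j^\dagger$ and $a_j$ contribute. For these
we use $a^{\dagger k}a^k=\hat n(\hat n-1)\cdots(\hat n-k+1)$, and note that
$n(n-1)\cdots(n-k+1)=k!\,n^k$ at both allowed values. Thus
\beq
\omega\Big(\prod_j a_j^{\dagger k_j}a_j^{l_j}\Big)
=\prod_j\delta_{k_jl_j}\,k_j!\;n_j^{k_j}\,. \label{mom}
\eeq
Normal ordering the source term and using \eq{mom} gives
\beq
\omega\big(Te^{i\int dt\,J\cdot\phi}\big)=Z_0[J]\,
\exp\Big[-\sum_j\frac{n_j}{2E_j}\int dt\,dt'\,
J_j(t)\,e^{iE_j(t-t')}J_j(t')\Big]\,, \label{gen}
\eeq
where $Z_0$ is the standard free functional. Wick's theorem is therefore a
consequence of finiteness. With $\sigma=1+2n=\pm1$ the propagator is
\beq
\frac{\sigma\cos Et-i\sin E|t|}{2E}=\frac{\sigma\,e^{-i\sigma E|t|}}{2E}\,,
\label{prop}
\eeq
which for continuous time is the Fourier transform of $iD_\sigma$. In a
shell with $n=-1$ the sign of $i\eps$ is reversed at {\em both} poles.
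Conversely, \eq{prop} does make mass insertions finite, since the integrand
oscillates like $e^{-2i\sigma E|t|}$ at large $|t|$.

It remains to obtain $n=-1$ from actual bosons. The geometric weights
$(1-\lambda)\lambda^m$ of Ref.~\cite{hoy} give $n=\lambda/(1-\lambda)$, which
is not $-1$ for any finite $\lambda$. I use instead extrapolation weights of
the kind that occur in Seeley's extension theorem \cite{seeley}. The entire
function
\beq
f(x)=\prod_{i=1}^\infty\Big(1-\frac{x}{2^i}\Big)
=\sum_{q=0}^\infty\frac{(-x)^q}{\prod_{i=1}^q(2^i-1)}
\eeq
has the stated expansion because $f(2x)=(1-x)f(x)$. It vanishes at
$x=2,4,8,\ldots$, so that
\beq
\gamma_q=\frac{(-1)^q}{f(1)\prod_{i=1}^q(2^i-1)}\qquad\mbox{obeys}\qquad
\sum_{q=0}^\infty\gamma_q\,2^{qk}=\delta_{k0}\quad(k=0,1,\ldots)\,.
\eeq
Expanding a polynomial $P(m)$ in powers of $m+1$ then gives
$\sum_q\gamma_qP(2^q-1)=P(-1)$. For one mode the diagonal matrix element of a
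polynomial $X$ in the normalized state $|m\rangle$ is a polynomial in $m$.
Hence \eq{mom} with $n=-1$ is reproduced by
\beq
\omega(X)=\sum_{q=0}^\infty\gamma_q\,\langle 2^q-1|\,X\,|2^q-1\rangle\,.
\label{sea}
\eeq
The sum converges absolutely, since $|\gamma_q|\leq f(1)^{-2}\,2^{-q(q+1)/2}$.
For several modes one takes the product of the weights.

We have found that {\em a boundary condition is free of first order pinches
for all mass insertions within shells if and only if it is given by
\eq{mom}, with a sign $\sigma=1+2n=\pm1$ chosen for each shell. The sign $-1$
is obtained by putting $0,1,3,7,\ldots$ bosons in each mode of the shell,
with the weights $\gamma_q$.} For $\eps_\pm>0$ and any polynomial interaction,
each order of the operators in \eq{green} is a polynomial in the
$a_j,a_j^\dagger$. The equivalence between \eq{sea} and the propagator
(\ref{prop}) therefore holds to all orders, with no summation method needed.

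\subsection*{4. A gluon sea}

To take the infinite-time limit in a gauge theory we need gauge invariant
ultraviolet and infrared regulators. I use Wilson's action in real time
(see, {\it e.g.}, Ref.~\cite{kw}) on an $L^3$ spatial lattice of unit
spacing. The time slices are labelled by $t\in\mathbb Z$ and separated by a
step $\tau$. The links are $U_\mu=\exp(igA^a_\mu T^a)$, with
${\rm tr}\,T^aT^b=\frac12\delta^{ab}$, and the weight is $e^{iS}$ times the
Haar measure, where in terms of the plaquettes $U_{\mu\nu}$
\beq
S=\frac{2}{g^2}\sum_x\Big[\frac1\tau\sum_i\retr(1-U_{0i})
-\tau\sum_{i<j}\retr(1-U_{ij})\Big]\,. \label{action}
\eeq

Zero modes are removed by a twist \cite{thooft,lw}. All fields are periodic
in direction~3. Under a shift by $L$ in direction $\nu=1,2$ they are
conjugated by $\Omega_\nu$, the $N\times N$ clock and shift matrices. No
traceless matrix other than zero commutes with both, and the spatial momenta
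$p_i$ are multiples of $2\pi/NL$. The distinct values $\mu_1,\ldots,\mu_R$
taken by $\sum_i4\sin^2(p_i/2)$ are thus algebraic numbers with
$0<\mu_r\leq12$. They label the shells.

The nilpotent BRS transformation is
\beq
sU_\mu(x)=ig\,[U_\mu(x)c(x+\hat\mu)-c(x)U_\mu(x)],\quad
sc=-igc^2,\quad s\bar c=b,\quad sb=0\,.
\eeq
The gauge is fixed by adding to $S$ the term
\beq
\tau\,s\sum_x\bar c^{\,a}\Big(F^a+\frac\xi2\,b^a\Big),\qquad
F=\sum_i\partial_i^*A_i-\frac{\kappa}{\tau^2}\,\partial_0^*A_0\,,
\label{gf}
\eeq
where $\partial^*$ is the backward difference. Covariant gauges have
$\kappa=1$, and Coulomb gauge has $\kappa=\xi=0$.

Choose a sign $\sigma_r$ for each shell. Let $\vev{X}_\sigma$ be the
perturbative Green function in which every gluon, ghost and $b$ line of shell
$r$ carries the prescription $+i\sigma_r\eps$, and the vertices are switched
as in \eq{green}. Here $X$ is any polynomial in the links and the other
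fields at finitely many points, expanded in $g$. The gluon sea has
$\sigma_r=-1$ for $\mu_r<\Lambda^2$ and $\sigma_r=+1$ otherwise. I shall prove
the following.

\medskip\noindent
{\em Let $N\geq2$ and $L$ be arbitrary, and let $0<\tau<1/\sqrt3$ be
transcendental. For every choice of the signs and at every order in $g$:
\begin{itemize}
\item[(i)] the limit defining $\vev{X}_\sigma$ exists in Coulomb gauge and in
all covariant gauges;
\item[(ii)] the BRS identities $\vev{sX}_\sigma=0$ hold;
\item[(iii)] if $X$ is a gauge invariant function of the links, such as a
product of Wilson loops, $\vev{X}_\sigma$ is the same in all these gauges. It
equals the result of standard Coulomb gauge perturbation theory with
transverse gluons added as in \eq{sea} to the shells with $\sigma_r=-1$.
\end{itemize}}

Consider first the propagators. Refer the fields to the link midpoints,
divide $A_0$ by $\tau$, and put $k^0=(2/\tau)\sin(p_0/2)$,
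$k^i=2\sin(p_i/2)$ and $\tilde k=(\kappa k^0,\kv)$. The quadratic action then
has its continuum form, and the gluon propagator is
\beq
\frac{-i}{\tau k^2}\left[g_{\mu\nu}
-\frac{k_\mu\tilde k_\nu+\tilde k_\mu k_\nu}{k\cdot\tilde k}
+\frac{(\tilde k^2+\xi k^2)\,k_\mu k_\nu}{(k\cdot\tilde k)^2}\right].
\label{glue}
\eeq
The ghost and $A_\mu b$ propagators are proportional to $1/k\cdot\tilde k$ and
$k_\mu/k\cdot\tilde k$, and the $bb$ propagator vanishes. For $\kappa=1$ we
have $k\cdot\tilde k=k^2$, and for $\kappa=0$ we have
$k\cdot\tilde k=-\mu_r$. In both cases the only denominator that depends on
$p_0$ is
\beq
\tau^2k^2=z_r+z_r^{-1}-2\cos p_0\,,\qquad z_r+z_r^{-1}=2-\tau^2\mu_r\,.
\label{zdef}
\eeq
The two roots are
\beq
z_r=1-\tfrac12\tau^2\mu_r-i\sigma_r\tau\sqrt{\mu_r}\;\rho_r\,,\qquad
\rho_r=\sqrt{1-\tfrac14\tau^2\mu_r}\,, \label{roots}
\eeq
with $\rho_r=1$ at $\tau=0$. For real $\tau$ in the stated range
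$z_r=e^{-i\sigma_rE_r}$, where $\sin(E_r/2)=\tau\sqrt{\mu_r}/2$. The
prescription $k^2+i\sigma_r\eps$ moves this root inside the unit circle, and
so turns $1/\tau^2k^2$ into
\beq
\frac{z_r^{|t|}}{z_r^{-1}-z_r} \label{ztime}
\eeq
as a function of time. A double pole is obtained by differentiating with
respect to $z_r$, and the numerators act as finite differences. Hence there
is a $t_0$ such that any line joining two vertices (or fields of $X$)
separated by $t\geq t_0$ time steps has the form
\beq
(\alpha+\beta t)\,z_r^{\,t}\,. \label{line}
\eeq
The coefficients $\alpha,\beta$, as well as the values at smaller
separations, are polynomials in $\tau^{\pm1}$, $z_r^{\pm1}$ and
$(1-z_r^2)^{-1}$. The vertices, including those from the measure, extend over
a bounded number of time slices and are polynomials in $\tau^{\pm1}$.

The same formulas describe the ordinary euclidean theory. There $\tau$ is
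negative imaginary, all $\sigma_r=+1$, and \eq{roots} gives $0<z_r<1$.

Next consider the sums over the vertex times. At a given order there are
finitely many diagrams and finitely many assignments of spatial momenta, so
we may fix one of each. Vacuum parts cancel in the normalized Green function,
and every vertex is connected to a field of $X$. Take an interval
$[-t_1,t_1]$ which contains the times of these fields. Split the sum
according to the ordering, ties included, of the vertex times and $\pm t_1$.
Vertices inside the interval have finitely many positions. Those outside are
located by the gaps $\ell\geq1$ between successive distinct times, counted
outward from $\pm t_1$. The finitely many values $\ell<t_0$ of each gap are
treated separately.

Each remaining gap is crossed by at least one line, and every line crossing
it has the form (\ref{line}). When the linear factors are multiplied out,
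the sum over these gaps factorizes into sums
\beq
\sum_{\ell\geq t_0}\ell^{\,u}\big(w\,e^{-v\eps_\pm}\big)^\ell\,,\qquad
w=\prod_rz_r^{m_r}\,. \label{gap}
\eeq
Here $u\geq0$ is an integer, $v\geq1$ counts the vertices beyond the gap, and
$m_r$ counts the lines of shell $r$ that cross it. The $m_r$ are not all
zero. The sum (\ref{gap}) is a rational function of $we^{-v\eps_\pm}$ whose
only finite pole is at 1. Provided no $w$ equals 1, the limit
$\eps_\pm\to0$ exists, and
\beq
\mbox{each order of }\vev{X}_\sigma\;=\;
{\cal P}_X\big(\tau^{\pm1},\,z_r^{\pm1},\,(1-w)^{-1}\big)\,, \label{rat}
\eeq
where ${\cal P}_X$ is a polynomial involving finitely many monomials $w$.
The signs enter only through the values of the $z_r$. The polynomial is the
same for all $\sigma$, and it also gives the euclidean Green function.

The dependence on $\tau$ now connects the different signs. The root $\rho_r$
has its branch points at $\tau=\pm2/\sqrt{\mu_r}$, and these are different
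for different shells. A closed path that encircles $2/\sqrt{\mu_r}$ and no
other branch point changes the sign of $\rho_r$ alone. It thus takes
\beq
z_r\to z_r^{-1},\qquad z_{r'}\to z_{r'}\quad(r'\neq r)\,. \label{mono}
\eeq
Consequently, if a polynomial in $\tau^{\pm1}$ and the $z_r^{\pm1}$ vanishes
identically in $\tau$ for one choice of signs, it does so for all of them.

This shows first that there are no resonances. Suppose a monomial $w$ in
\eq{gap} were identically 1 for some choice of signs. Applying \eq{mono} to a
shell with $m_r\neq0$ would give $z_r^{2m_r}\equiv1$, whereas $z_r$ is not
constant by \eq{zdef}. The product
\beq
\prod_\sigma\,(1-w)\,,
\eeq
taken over all $2^R$ choices of signs, is therefore not identically zero. It
is even in each $\rho_r$, so by \eq{roots} it is a polynomial in $\tau$ with
algebraic coefficients. It cannot vanish at a transcendental $\tau$. Hence
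$w\neq1$, which proves~(i).

For (ii) and (iii) I recall the standard argument in the euclidean theory
(see, {\it e.g.}, Ref.~\cite{reisz}). Make time periodic, so that there are
finitely many variables. For imaginary $\tau$ and $0\leq\kappa\leq1$, both
$k^2$ and $k\cdot\tilde k$ are at most $-\mu_r<0$. The quadratic action is
then invertible, and integration by parts is valid order by order. The
action and the measure are invariant under $s$, so $\vev{sX}=0$. A change of
$\kappa$ or $\xi$ changes \eq{gf} by a term $s\Psi$. If $X$ is gauge invariant,
\beq
\delta\vev{X}=i\vev{s(X\Psi)}-i\vev{X}\vev{s\Psi}=0\,.
\eeq
The euclidean propagators decay exponentially, and so these identities
persist when the period is sent to infinity.

Now take any order of $\vev{sX}$, or of the difference between two of our
gauges for an invariant $X$. It has the form (\ref{rat}). After multiplying by
powers of the factors $1-w$ it becomes a polynomial in $\tau^{\pm1}$ and the
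$z_r^{\pm1}$. This polynomial vanishes along the negative imaginary $\tau$
axis when all $\sigma_r=+1$. By analyticity and \eq{mono} it vanishes for
every $\tau\neq0$ and all signs. At a transcendental $\tau$ we may divide by
the factors $1-w$ again. This proves (ii) and the gauge independence in (iii).

Finally, in Coulomb gauge the pole of \eq{glue} at $k^2=0$ occurs only in the
spatially transverse components. All other propagators are instantaneous and
do not depend on $\sigma$. The transverse fields are $\sqrt\tau$ times the
modes (\ref{modes}) in integer time, and their free functional is \eq{gen}.
The interaction acts on the free functional through source derivatives,
which commute at each order with the absolutely convergent sum (\ref{sea}).
This completes the proof of (iii).

In particular, the ghosts and unphysical gluons that a covariant gauge
places in the sea cancel at every order from gauge invariant quantities.

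\subsection*{5. A finite condensate}

We can now return to a general occupation number $n_r$ in each shell. Define
\beq
\vev{X}_n=\sum_\sigma W(\sigma)\,\vev{X}_\sigma\,,\qquad
W(\sigma)=\prod_r\frac{1+(1+2n_r)\,\sigma_r}{2}\,. \label{avg}
\eeq
A shell has weight $1+n_r$ for $\sigma_r=+1$ and $-n_r$ for $\sigma_r=-1$.
For the prescription of Ref.~\cite{hoy}, \eq{avg} is the plain average over
the signs of the soft shells. Each term is normalized before it is added, so
\eq{avg} is not of the form (\ref{green}) and does not conflict with
section~3. Since the sum is finite and the identities of section~4 are
linear, $\vev{X}_n$ inherits finiteness, the BRS identities and gauge
independence.

The free propagator of \eq{avg} is $D_n$. Because $W$ is a product, lines in
different shells are averaged independently. Every contribution in which no
two lines share a soft shell is thus exactly what the rules of
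Refs.~\cite{hoy,soft,hr} give. For lines in the same shell the rule is
\beq
\prod_lD_n(p_l)\;\longrightarrow\;(1+n)\prod_lD_+(p_l)-n\prod_lD_-(p_l)\,.
\label{rule}
\eeq
The mixed products responsible for \eq{pinch} are absent. For a chain of mass
insertions this is the combination which the doubling of fields produces in
thermal equilibrium \cite{lvw}.

No other weights have this property. Suppose that complex weights
$W'(\sigma)$ with unit sum reproduce every product of propagators $D_n$ from
distinct shells. By \eq{prop} the transverse propagator at equal times is
proportional to $\sigma_r$. For every set $I$ of shells we must then have
\beq
\sum_\sigma W'(\sigma)\prod_{r\in I}\sigma_r=\prod_{r\in I}(1+2n_r)\,.
\eeq
The products $\prod_{r\in I}\sigma_r$ form a basis for the functions of
$\sigma$, so $W'=W$.

As a check, consider the one-loop static potential in Coulomb gauge, in
continuous time. The energy integrals are
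\beq
\int\frac{dk_0}{2\pi}\,\frac{i}{k_0^2-E^2+i\sigma\eps}=\frac{\sigma}{2E}
\eeq
and, by partial fractions, for a polynomial $P$ of first degree,
\begin{multline}
\int\frac{dk_0}{2\pi}\,\frac{i\,P(k_0^2)}
{(k_0^2-E_1^2+i\sigma_1\eps)(k_0^2-E_2^2+i\sigma_2\eps)}\\
=\frac{1}{E_1^2-E_2^2}\left[\frac{\sigma_1P(E_1^2)}{2E_1}
-\frac{\sigma_2P(E_2^2)}{2E_2}\right].
\end{multline}
Lines in one shell have $\sigma_1=\sigma_2$, and the right-hand side is then
regular at $E_1=E_2$. Averaging replaces each $\sigma$ by $\theta(E-\Lambda)$.
With $P(k_0^2)=k_0^2+\frac12(E_1^2+E_2^2)$ this gives the integrands in
Eqs.~(2.4) and (2.9) of Ref.~\cite{hr}.

Thus {\em \eq{avg} is the only linear combination of the pinch-free
expansions that agrees with the rules (\ref{dn}) for lines in distinct
shells. In the regularization of section~4 it is finite and gauge
independent at every order.}

\subsection*{6. Discussion}

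The correspondence of Ref.~\cite{hoy} between boundary bosons and $i\eps$
prescriptions extends to interacting gluons, but the infinite-time limit
restricts it severely. A shell is either empty or has both of its poles
reversed. These choices are the sheets reached by continuing the ordinary
euclidean Green functions in the time step, which explains why they share
the gauge identities of the standard expansion. The principal value
condensate is recovered as an average over sheets, and agrees with its known
one-loop integrands.

The two results on gauge invariance have different scopes. That of section~2
holds in the renormalized continuum theory with quarks, but keeps the
switching function. Those of sections~4 and~5 remove the switching function,
for the pure gauge theory at any fixed lattice spacing and volume. I have not
shown that they have a continuum or infinite volume limit. The denominators
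$1-w$ can then become small, for example for collinear gluons, and the
$\Lambda^2/Q^2$ terms found in Ref.~\cite{hr} indicate that a resummation
will be needed. The gauge identities are exact in the regularized theory and
so pass to any limit that exists.

The weights in \eq{sea} alternate in sign, and the sea is not a density
matrix. Nor are these expansions rearrangements of the vacuum series.
Already at $g=0$, where there are no higher orders, a mode contributes to
$\vev{\vec B^{\,2}}$ with the factor $1+2n$. The usual argument based on an
overlap with the ground state relies on tilting the time axis. This damps
every component that contains bosons, and gives back the Feynman propagator.
A modified propagator survives only if the damping is compensated, and the
projection onto the ground state is then lost. The overlap argument therefore
does not guarantee that Lorentz invariance is restored. Whether a gluon sea
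is a useful model of the QCD vacuum remains a phenomenological question.

\end{document}
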